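\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{eg}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\wce}{wce}

\title{Tchakaloff Meets Monte Carlo:\\
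Optimal Randomized Cubatures with Positive Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tchakaloff's theorem integrates a $D$-dimensional space $\F$ of functions
exactly, using $D$ nodes and positive weights. Monte Carlo integrates every
function without bias, with variance proportional to $1/r$ for $r$ samples.
We prove that $D+r-1$ nodes suffice to do both. For every probability measure
on a Polish space, every $\F$ containing the constants and every $n\ge D$,
there is a random $n$-point cubature with positive weights that is exact on
$\F$, is unbiased, and has variance at most $\dist_{L^2}(f,\F)^2/(n-D+1)$ for
all $f$. The constant is optimal, even among adaptive nonlinear algorithms.
The rules can be nested along a single infinite sequence of nodes while $\F$
grows. With $O(D+r)$ nodes we also match $r$-sample Monte Carlo in all
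exponential moments and, up to a universal constant, in the worst-case error
over every function class. We give applications to polynomial cubature,
cubature on Wiener space, and kernel quadrature.
\end{abstract}

\section{Introduction}

Let $\mu$ be a Borel probability measure on a Polish space $\X$, and write
$\nu f$ for the integral of a Borel function $f$ against a measure $\nu$.
We want to replace $\mu$ by a cubature measure
\begin{equation}\label{eq:rule}
  Q=\sum_{i=1}^n w_i\delta_{x_i},\qquad w_i\ge0,\qquad \sum_{i=1}^n w_i=1 .
\end{equation}
The sign condition makes the rule numerically stable. It also allows the rule
to be iterated, as in particle methods. Two general principles produce such
measures, and they give different kinds of guarantees.

\paragraph{Exactness.}
Let $\F$ be a $D$-dimensional space of integrable functions that contains the
constants. By Tchakaloff's theorem \cite{tch57,bt06}, some rule
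\eqref{eq:rule} with $n\le D$ satisfies $Qg=\mu g$ for all $g\in\F$. Every
such rule obeys
\begin{equation}\label{eq:lebesgue}
  |Qf-\mu f|\le 2\inf_{g\in\F}\|f-g\|_\infty .
\end{equation}

\paragraph{Monte Carlo.}
The empirical measure $\hat\mu_r$ of $r$ independent samples from $\mu$ is
unbiased and satisfies
\begin{equation}\label{eq:mc}
  \E(\hat\mu_rf-\mu f)^2=\frac{\Var_\mu(f)}{r}.
\end{equation}
This estimate uses only an $L^2$ norm and gains the factor $1/r$. It does not
improve when $f$ is close to $\F$.

\paragraph{Random Convex Hulls.}
Hayakawa \cite{hay21} proposed to find exact rules by sampling candidate nodes
from $\mu$ and solving a linear program for the weights. Hayakawa, Oberhauser
and Lyons \cite{hol23} proved that $O(D)$ candidates suffice when $\F$ is
hypercontractive. The error guarantees attached to the output are of the type
\eqref{eq:lebesgue}, so the cancellation in \eqref{eq:mc} is lost even though
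the nodes are random. This leads to the question of how accurate a randomized
cubature with positive weights can be. In particular, can it be exact on $\F$
and act as Monte Carlo on the remainder, and how many nodes does this take?

\paragraph{Contribution.}
We answer these questions for all $\mu$ and $\F$. No hypercontractivity,
boundedness or product structure is assumed.

\begin{thm}[informal]\label{thm:informal}
Let $r\ge1$. There are unbiased random rules \eqref{eq:rule}, exact on $\F$,
with the following guarantees.
\begin{itemize}
\item[(i)] With $n=D+r-1$ nodes,
\[
  \E(Qf-\mu f)^2\le\frac1r\inf_{g\in\F}\|f-g\|_{L^2(\mu)}^2
  \qquad\text{for all }f .
\]
No algorithm that uses $n$ function values has a smaller constant for all
$(\mu,\F)$.
\item[(ii)] With $O(D+r)$ nodes, the expected worst-case error of $Q$ over any
countable class of integrable functions is at most a universal constant times
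that of $\hat\mu_r$. The rule does not depend on the class.
\end{itemize}
\end{thm}

The case $r=1$ of (i) contains Tchakaloff's theorem, and the case $D=1$ is the
Monte Carlo bound. The formal versions are Theorem~\ref{thm:main},
Proposition~\ref{prop:lower} and Theorem~\ref{thm:class}. Theorem~\ref{thm:main}
also lets $\F$ grow with $n$, with all the rules supported on one sequence of
nodes.

\begin{eg}
In the three settings considered in \cite{hol23} we obtain the following.
\begin{itemize}
\item \textbf{Classical cubature.} For any measure on $[0,1]^d$, one nested
sequence of positive rules has root mean square error $O(n^{-s/d-1/2})$ on
$C^s$, for all $s$ at once.
\item \textbf{Cubature on Wiener space} \cite{lv04}. Recombination can be
performed without bias. Its errors then add in squares over the time steps,
and each carries the Monte Carlo factor.
\item \textbf{Kernel quadrature.} For a Mercer kernel with eigenvalues
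$\sigma_\ell$, convex weights achieve squared worst-case error at most
$\min_{m<n}(n-m)^{-1}\sum_{\ell>m}\sigma_\ell$.
\end{itemize}
\end{eg}

\paragraph{Related work.}
Ermakov and Zolotukhin \cite{ez60} constructed an unbiased rule with $D$ nodes
that is exact on $\F$. Its weights may be negative, and its variance has no
factor $1/r$. Least squares and control variates give this factor
\cite{ps19,mn22}, but they require $n/D$ to be large, and more nodes still to
ensure positive weights. For kernel quadrature with signed weights, spectral
bounds follow from \cite{bach17,bbc20,dku23}. Convex weights were studied in
\cite{hol22}. Positive rules on random nodes are the subject of the recent
papers \cite{hay26,bnt26,nsu26}, the last of which concerns optimal positive
quadrature. We therefore claim no novelty for the \emph{order} of the
worst-case bound in a reproducing kernel Hilbert space. To our knowledge, the
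sharp unbiased bound (i), its nested form, and the comparison (ii) are new.

Several ideas in the proofs come from elsewhere. Reducing a measure while
preserving moments is known as recombination \cite{ll12}, and finite nested
families were built in this way in \cite{bkd17}. Doing it by a martingale is
the idea of the cube method \cite{dt04}. Random removal of one point at a time
and denominators of the form $n-D+1$ are familiar from volume sampling
\cite{gs12,dw18}, where there is no sign constraint. Lemma~\ref{lem:round}
below is a variant of the sub-isotropic rounding of Bansal \cite{ban19}, which
builds on \cite{bg17}, and our exponential moment bound is essentially his.
Part (ii) also uses theorems of Bednorz and Martynek \cite{bm22} and of Park
and Pham \cite{pp24}. The proof of (i) needs only the minimax theorem and weak
compactness.

\paragraph{Outline.}
Section~\ref{sec:2} defines random cubatures, states the lower bound, and
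reduces the constructions to finitely supported measures. Section~\ref{sec:3}
contains the two constructions. Applications are in Section~\ref{sec:app} and
open questions in Section~\ref{sec:con}. Appendix~\ref{sec:selector} states the
results we quote, and Appendix~\ref{sec:proofs} contains the proofs not given
in the text.

\section{Random Cubatures}\label{sec:2}

We give the space of probability measures on $\X$ the topology of weak
convergence. Throughout,
$\dist(f,\F):=\inf_{g\in\F}\|f-g\|_{L^2(\mu)}\in[0,\infty]$ and
$\Var_\nu(f):=\nu f^2-(\nu f)^2$. The letter $L$ denotes universal constants,
which may change from line to line.

\begin{dfn}
A \emph{random cubature with $n$ nodes} is a random probability measure $Q$
supported on at most $n$ points. It is \emph{unbiased} if $\E Q=\mu$. It is
\emph{exact on} $\F$ if almost surely $Qg=\mu g$ for all $g\in\F$.
\end{dfn}

If $Q$ is unbiased, then Jensen's inequality gives
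\begin{equation}\label{eq:contract}
  \E|Qf|\le\|f\|_{L^1(\mu)},\qquad \E(Qf)^2\le\|f\|_{L^2(\mu)}^2 .
\end{equation}
Estimates for $Q$ thus extend from bounded continuous functions by density.

\paragraph{Lower Bounds.}
An \emph{algorithm with $n$ evaluations} is any measurable randomized procedure
that reads $f$ at no more than $n$ adaptively chosen points and returns a
number $A(f)$. Let $\kappa^*(n,\mu,\F)$ be the infimum of the numbers $\kappa$
for which some such algorithm satisfies
\[
  \E(A(f)-\mu f)^2\le\kappa\dist(f,\F)^2\qquad\text{for all }f\in L^2(\mu).
\]
The averaging method of Bakhvalov \cite{bak59} gives the following bounds.

\begin{prop}\label{prop:lower}
Let $n\ge D\ge1$. The supremum of $\kappa^*(n,\mu,\F)$ over all pairs
$(\mu,\F)$ with $1\in\F$ and $\dim\F=D$ is at least $1/(n-D+1)$. Moreover,
$\kappa^*(n,\mu,\F)\ge1/n$ for every atomless $\mu$ and every $\F$ containing
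the constants.
\end{prop}

\paragraph{Reduction to Finite Support.}
The next statement lets us work with finitely supported measures. It requires
no continuity of the functions to be integrated exactly.

\begin{prop}\label{prop:limit}
Let $\Phi$ be a countable set of $\mu$-integrable functions. There are points
$y_1,y_2,\ldots\in\X$ such that $\mu_M:=M^{-1}\sum_{i\le M}\delta_{y_i}$
converges weakly to $\mu$ and the following holds.
\begin{quote}
Fix $n$. For infinitely many $M$, let $Q^M$ be a random cubature with $n$ nodes
and $\E Q^M=\mu_M$. Then the laws of the $Q^M$ are tight, and every limit in
law $Q$ is an unbiased random cubature with $n$ nodes. If $\phi\in\Phi$ and
$Q^M\phi=\mu_M\phi$ almost surely for each $M$, then $Q\phi=\mu\phi$ almost
surely.
\end{quote}
\end{prop}

\section{Unbiased Removal of Nodes}\label{sec:3}

Both constructions start from $\mu_M$ and delete nodes by a martingale that
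preserves the integrals of $\F$. The first deletes one node per step and gives
the sharp variance. The second deletes about half of the nodes per step and
controls the joint law of the weights.

\subsection{Removing One Node}

The usual proof of Carath\'eodory's theorem moves the weight vector in an
arbitrary admissible direction until a weight vanishes. We show that when there
are $s$ independent admissible directions, a suitable random choice uses up at
most a fraction $s^{-2}$ of the variance of every function.

\begin{prop}\label{prop:step}
Let $w\in\R^j$ have positive entries with sum one. Let $V\subset\R^j$ be a
subspace of dimension $s\ge1$ such that $\sum_iv_i=0$ for all $v\in V$. Then
there is a random vector $\Delta\in V$, taking finitely many values, with
\[
  \E\Delta=0,\qquad \min_i\,(w_i+\Delta_i)=0,\qquad
  \E\,\Delta\Delta^\top\preceq\frac1{s^2}\bigl(\diag(w)-ww^\top\bigr).
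\]
\end{prop}

\begin{proof}
Let $b_1,\dots,b_j$ be the standard basis, and put
\[
  B:=\diag(w)-ww^\top=\sum_iw_i(b_i-w)(b_i-w)^\top .
\]
The set $\Gamma:=\{v\in V\mid\min_i(w_i+v_i)=0\}$ is compact. Hence the set
$\mathcal C$ of covariance matrices of centered laws on $\Gamma$ is compact and
convex.

Fix a positive definite matrix $K$. Write $\langle u,v\rangle:=u^\top Kv$ and
let $\|\cdot\|$ be the associated norm. Define $a_i\in V$ by requiring
$\langle a_i,v\rangle=v_i$ for all $v\in V$. The assumption on $V$ gives
$\sum_ia_i=0$. If $\Pi$ is the $\langle\cdot,\cdot\rangle$-orthogonal
projection onto $V$, then
\[
  s=\tr\Pi=\sum_i(\Pi b_i)_i=\sum_i\langle a_i,b_i\rangle
   =\sum_i\langle a_i,b_i-w\rangle .
\]
Since $\sum_iw_i\|b_i-w\|^2=\tr(KB)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cs}
  s^2\le\tr(KB)\sum_i\frac{\|a_i\|^2}{w_i}.
\end{equation}

From now on, sums run over the indices with $a_i\ne0$. Let $t_i>0$ be the
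largest $t$ for which $w-ta_i$ has nonnegative entries, so that
$-t_ia_i\in\Gamma$. The $i$-th entry of $a_i$ equals $\|a_i\|^2$, and therefore
$t_i\le w_i/\|a_i\|^2$. Put $Z:=\sum_i1/t_i$, and let $\Delta=-t_ia_i$ with
probability $1/(t_iZ)$. Then $\E\Delta=-Z^{-1}\sum_ia_i=0$, and by
\eqref{eq:cs}
\[
  \E\|\Delta\|^2=\frac{\sum_it_i\|a_i\|^2}{\sum_i1/t_i}
  \le\frac{\sum_iw_i}{\sum_i\|a_i\|^2/w_i}\le\frac{\tr(KB)}{s^2}.
\]

We have shown that $\min_{C\in\mathcal C}\tr\bigl(K(C-s^{-2}B)\bigr)\le0$ for
all positive definite $K$. By continuity this holds for all $K\succeq0$. The
minimax theorem, applied to $\mathcal C$ and $\{K\succeq0\mid\tr K=1\}$, gives
a single $C\in\mathcal C$ with $C\preceq s^{-2}B$. By Carath\'eodory's theorem,
$C$ is the covariance of a centered law on $\Gamma$ with finite support.
\end{proof}

The empirical measures of an i.i.d.\ sequence form a reverse martingale whose
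$n$-th term has at most $n$ atoms. Iterating Proposition~\ref{prop:step} gives
a sequence with the same two properties that is, in addition, exact on
prescribed spaces.

\begin{thm}\label{thm:main}
Let $\F_1\subset\F_2\subset\cdots$ be spaces of $\mu$-integrable functions that
contain the constants, with $D_n:=\dim\F_n\le n$. There are random cubatures
$Q_1,Q_2,\ldots$ on one probability space such that, for every $n$:
\begin{itemize}
\item[(a)] $Q_n$ has $n$ nodes, is unbiased, and is exact on $\F_n$.
\item[(b)] $\E[Q_n\mid Q_{n+1},Q_{n+2},\ldots]=Q_{n+1}$ and
$\supp Q_n\subset\supp Q_{n+1}$ almost surely.
\item[(c)] For every integrable $f$,
\[
  \E(Q_nf-\mu f)^2\le\kappa_n\dist(f,\F_n)^2,\qquad
  \kappa_n:=1-\prod_{j\ge n}\Bigl(1-\frac1{(j+1-D_j)^2}\Bigr).
\]
\end{itemize}
\end{thm}

If we list the nodes in order of first appearance as $x_1,x_2,\ldots$, then
$Q_n$ is supported on $\{x_1,\dots,x_n\}$. No function value is discarded when
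$n$ increases.

\begin{cor}\label{cor:sharp}
\begin{itemize}
\item[(i)] Let $\F$ contain the constants and let $n\ge D=\dim\F$. There is an
unbiased random cubature $Q$ with $n$ nodes, exact on $\F$, such that
\[
  \E(Qf-\mu f)^2\le\frac{\dist(f,\F)^2}{n-D+1}
  \qquad\text{for all integrable }f .
\]
Hence the supremum in Proposition~\ref{prop:lower} equals $1/(n-D+1)$.
\item[(ii)] If $D_j\le(j+1)/2$ for all $j$ in Theorem~\ref{thm:main}, then
$\kappa_n\le4/n$ for all $n$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), let $\F_j$ consist of the constants for $j<D$ and let $\F_j=\F$ for
$j\ge D$. With $r=n-D+1$, the product telescopes:
$\prod_{s\ge r}(1-s^{-2})=1-1/r$. For (ii), we have
$\kappa_n\le\sum_{j\ge n}4(j+1)^{-2}\le4/n$.
\end{proof}

By the second part of Proposition~\ref{prop:lower}, if $\mu$ is atomless and
$n\ge2D$, then the constant in (i) is within a factor two of the best possible
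for \emph{each individual} space $\F$.

\begin{rem}\label{rem:algorithm}
The minimax theorem is needed only to treat all integrands at once. Suppose
that $\mu$ has finite support and that the loss is a single quadratic form in
the weights, given by a positive definite Gram matrix. One can then use the
explicit step from the proof of Proposition~\ref{prop:step}, with $K$ the Gram
matrix of the current nodes. Each step consists of solving linear systems and
computing the ratios $t_i$.
\end{rem}

\subsection{Removing Half of the Nodes}

A variance bound does not control the worst-case error over a general class.
For that purpose we need more information about the joint law of the weights.
We begin with the variant of Bansal's rounding \cite{ban19} mentioned in the
introduction. Write $\one=(1,\dots,1)^\top$.

\begin{lem}\label{lem:round}
Let $V\subset\R^M$ be a subspace of codimension at most $c$, and let
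$0<\theta<1$. Consider finitely many functions
$\Psi(z)=\prod_i\ell_i(z_i)^{1-\theta}$, where each $\ell_i$ is affine and
nonnegative on $[0,1]$. There is a random vector
$z\in[0,1]^M\cap(\frac12\one+V)$, taking finitely many values, such that
$\E z=\frac12\one$, at most $c/\theta$ entries of $z$ lie in $(0,1)$, and
$\E\Psi(z)\le\Psi(\frac12\one)$ for each of the given $\Psi$.
\end{lem}

We apply this lemma repeatedly. In the early rounds many nodes remain, so we
can afford a small $\theta$. The values of $\theta$ are then summable, and the
constants below do not depend on the number of rounds.

\begin{prop}\label{prop:thin}
Let $N,J\ge1$ be integers, $M=2^JN$ and $p=2^{-J}$. Let $V\subset\R^M$ be a
subspace of codimension at most $D$. There is a random vector
$q\in[0,1]^M\cap(p\one+V)$ with $\E q=p\one$ and at most $N+7(D+1)$ nonzero
entries, such that
\begin{align}
  \E\exp\Bigl(\sum_i\lambda_iq_i\Bigr)
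  &\le\exp\Bigl(\frac p2\sum_i(e^{2\lambda_i}-1)\Bigr)
  &&\text{for all }\lambda\in\R^M,\label{eq:mgf}\\
  \E\prod_{i\in I}q_i&\le(4p)^{|I|}
  &&\text{for all }I\subset\{1,\dots,M\}.\label{eq:spread}
\end{align}
\end{prop}

Inequality \eqref{eq:mgf} controls errors that are small because of
cancellation. Inequality \eqref{eq:spread} controls errors that are small
because few nodes fall where the integrand is large. By the theorem of Bednorz
and Martynek, these two effects account for the whole error of independent
sampling. This leads to the following comparison.

\begin{prop}\label{prop:compare}
Let $0<p\le1/2$, and let $q\in[0,1]^M$ be a random vector satisfying
\eqref{eq:mgf} and \eqref{eq:spread}. Let $\xi_1,\dots,\xi_M$ be independent
Bernoulli variables with mean $p$. For every finite $T\subset\R^M$,
\[
  \E\max_{t\in T}\Bigl|\sum_i(q_i-p)t_i\Bigr|
  \le L\,\E\max_{t\in T}\Bigl|\sum_i(\xi_i-p)t_i\Bigr| .
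\]
\end{prop}

Letting $J\to\infty$ gives our second main result.

\begin{thm}\label{thm:class}
Let $\F$ be a $D$-dimensional space of $\mu$-integrable functions that contains
the constants, and let $r\ge1$ be an integer. There is an unbiased random
cubature $Q$ with $2r+7(D+1)$ nodes, exact on $\F$, such that:
\begin{itemize}
\item[(a)] $\E\exp(Qf)\le\E\exp(\hat\mu_rf)$ for every integrable $f$.
\item[(b)] For every countable class $\G$ of integrable functions,
\[
  \E\sup_{f\in\G}|Qf-\mu f|\le L\,\E\sup_{f\in\G}|\hat\mu_rf-\mu f| .
\]
\end{itemize}
\end{thm}

\begin{rem}
By exactness, each $f$ on the right-hand side of (b) may be replaced by
$f-g_f$, with $g_f\in\F$ chosen freely. In the same way, (a) transfers the
inequalities of Hoeffding and Bernstein for $\hat\mu_r(f-g)$, for any $g\in\F$,
to the error $Qf-\mu f$, with the same constants.
\end{rem}

\section{Applications}\label{sec:app}

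\subsection{Classical Polynomial Cubatures}

Order the monomials on $\R^d$ by total degree, and let $\mathcal P_j$ be the
span of the first $j$ of them.

\begin{cor}\label{cor:poly}
Let $\mu$ be a probability measure on $\R^d$ with finite moments of all orders.
\begin{itemize}
\item[(i)] There is a sequence $x_1,x_2,\ldots\in\supp\mu$ such that, for every
$n$, the first $n$ points carry nonnegative weights that are exact on
$\mathcal P_n$.
\item[(ii)] There are nested unbiased random cubatures $Q_n$ with $n$ nodes,
exact on $\mathcal P_{\lceil n/2\rceil}$, with
$\E(Q_nf-\mu f)^2\le\frac4n\dist(f,\mathcal P_{\lceil n/2\rceil})^2$ for all
$n$ and all integrable $f$.
\item[(iii)] For all $D,r\ge1$, some rule \eqref{eq:rule} with $2r+7(D+1)$
nodes is exact on $\mathcal P_D$ and has a distribution function within
$L\sqrt{d/r}$ of that of $\mu$, uniformly on $\R^d$.
\end{itemize}
\end{cor}

\begin{proof}
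For (i), take a realization of Theorem~\ref{thm:main} with
$\F_n=\mathcal P_n$. The nodes lie in $\supp\mu$ almost surely because the
rules are unbiased. Part (ii) is Corollary~\ref{cor:sharp}(ii). For (iii),
apply Theorem~\ref{thm:class}(b) to the indicators of the lower orthants with
rational corners. This class has VC dimension $d$, so its expected Monte Carlo
error is at most $L\sqrt{d/r}$ \cite[Section~8.3]{ver18}. Right-continuity
gives the remaining corners.
\end{proof}

If $\mu$ is supported on $[0,1]^d$ and $f\in C^s([0,1]^d)$, then (ii) and
Jackson's theorem give root mean square error $O(n^{-s/d-1/2})$. For Lebesgue
measure no randomized algorithm has a better order \cite{bak59}. Part (iii) has
the same order in $d$ and $r$ as the star discrepancy bound of \cite{hnww01}.

\subsection{Cubature on Wiener Space}

Corollary~\ref{cor:sharp} applies to the Wiener measure, with $\F$ spanned by
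the constants and the iterated Stratonovich integrals up to a given degree. It
yields cubature formulas of that degree which are unbiased for every integrable
functional of the path. Their nodes are Brownian trajectories. In computations
one uses formulas on paths of bounded variation instead \cite{lv04}, and our
result then enters through recombination \cite{ll12}.

Iterating such a formula for a stochastic differential equation defines a
Markov chain $Y_0,\dots,Y_K$, with $Y_0$ deterministic and with finitely
supported transition kernels $P_1,\dots,P_K$. The number of reachable states
typically grows exponentially in $K$. Fix a $D$-dimensional space $\F$ of
functions of the state that contains the constants, and fix $n\ge D$. Put
$\nu_0=\delta_{Y_0}$. Given $\nu_{k-1}$, draw $\nu_k$ by applying
Corollary~\ref{cor:sharp}(i) to the measure $\nu_{k-1}P_k$.

\begin{cor}
Let $f$ be any function of the state and put $u_k:=P_{k+1}\cdots P_Kf$. Each
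$\nu_k$ has at most $n$ atoms, $\E\,\nu_Kf=\E f(Y_K)$, and
\[
  \Var(\nu_Kf)\le\frac1{n-D+1}\sum_{k=1}^K\,
  \inf_{g\in\F}\E\bigl(u_k(Y_k)-g(Y_k)\bigr)^2 .
\]
\end{cor}

\begin{proof}
Since $\nu_{k-1}P_ku_k=\nu_{k-1}u_{k-1}$, the sequence $\nu_ku_k$ is a
martingale that runs from $\E f(Y_K)$ to $\nu_Kf$. For each $g\in\F$, its
$k$-th increment has conditional variance at most
$\nu_{k-1}P_k(u_k-g)^2/(n-D+1)$. By induction, $\E[\nu_{k-1}P_k]$ is the law of
$Y_k$. Take expectations and sum over $k$.
\end{proof}

For an arbitrary recombination, \eqref{eq:lebesgue} bounds the error by
$2\sum_k\inf_{g\in\F}\|u_k-g\|_\infty$. When these $K$ terms are comparable,
the corollary gains a factor of order $\sqrt{K(n-D+1)}$ in root mean square,
and it replaces the uniform norms by $L^2$ norms. The time discretization error
of the chain itself is unchanged.

\subsection{Kernel Quadrature}

Let $k$ be a positive definite kernel with reproducing kernel Hilbert space
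$\Hil_k$. We make the same Mercer assumption as \cite{hol23}: there are Borel
functions $e_\ell$, orthonormal in $L^2(\mu)$, and summable numbers
$\sigma_1\ge\sigma_2\ge\cdots\ge0$, such that the nonzero functions
$\sqrt{\sigma_\ell}\,e_\ell$ form an orthonormal basis of $\Hil_k$. Then
\begin{equation}\label{eq:wce}
  \wce(Q)^2:=\sup_{\|f\|_{\Hil_k}\le1}|Qf-\mu f|^2
  =\sum_\ell\sigma_\ell\,(Qe_\ell-\mu e_\ell)^2 .
\end{equation}

\begin{cor}\label{cor:kernel}
For $0\le m<n$ there is an unbiased random cubature $Q$ with $n$ nodes such that
\[
  \E\wce(Q)^2\le\frac1{n-m}\sum_{\ell>m}\sigma_\ell,\qquad
  \sup_{\|f\|_{\Hil_k}\le1}\E(Qf-\mu f)^2\le\frac{\sigma_{m+1}}{n-m}.
\]
There is also one nested sequence $(Q_n)$ for which these two quantities are at
most $\frac4n\sum_{\ell\ge n/2}\sigma_\ell$ and
$\frac4n\sigma_{\lceil n/2\rceil}$, respectively, for every $n$.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:sharp}(i) to $\F=\spn\{1,e_1,\dots,e_m\}$. The first
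bound follows from \eqref{eq:wce}. The second follows from
$\dist(f,\F)^2\le\sigma_{m+1}\|f\|_{\Hil_k}^2$. For the nested sequence, take
$m=\lceil n/2\rceil-1$ and use Corollary~\ref{cor:sharp}(ii).
\end{proof}

The guarantee used in \cite{hol22,hol23} is
$\wce(Q)^2\le4\sup_x\sum_{\ell\ge n}\sigma_\ell e_\ell(x)^2$. For periodic
Sobolev spaces of smoothness $s>1/2$ on the circle, it gives the error
$O(n^{-s+1/2})$. Corollary~\ref{cor:kernel} gives $O(n^{-s})$ in the worst case
and $O(n^{-s-1/2})$ in root mean square for each fixed integrand.

\begin{eg}[Product kernels]
Let $k$ and $\mu$ be products of $d$ factors with eigenvalues
$\sigma_{j,\ell}$, $1\le j\le d$. Suppose that
$A:=\prod_j\sum_\ell\sigma_{j,\ell}^\tau$ is finite for some $\tau\in(0,1]$.
The ordered eigenvalues of the product satisfy $\sigma_m\le(A/m)^{1/\tau}$, and
so $\sum_{\ell\ge m}\sigma_\ell\le m(A/m)^{1/\tau}$. The nested rules therefore
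satisfy
\[
  \E\wce(Q_n)^2\le2\,(2A/n)^{1/\tau}\qquad\text{for all }n .
\]
This bound is independent of $d$ whenever $A$ stays bounded.
\end{eg}

\section{Concluding remarks}\label{sec:con}

We determined the best constant, uniformly over $\mu$ and over $\F$ of
dimension $D$, with which $n$ function values can estimate an integral in terms
of the $L^2$ distance to $\F$. The constant is $1/(n-D+1)$, and an unbiased
rule with positive weights attains it. With a constant factor more nodes, exact
positive rules also inherit the exponential moments and the worst-case errors
of Monte Carlo.

Some questions are not settled here. For a measure with infinite support our
rules are obtained as limits, and we have no procedure that samples them
exactly from finitely many draws from $\mu$. Hypercontractivity may help to
bound the number of draws needed for a good approximation. We also do not know
whether a rule with $O(D+r)$ nodes can satisfy Theorem~\ref{thm:class}(b) with
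$L=1$. Finally, our results do not address rules with fewer than $D$ nodes,
which depend on special structure in $\F$.

\appendix

\section{Selector processes}\label{sec:selector}

The following three results are used only in the proof of
Proposition~\ref{prop:compare}. Let $\xi_1,\dots,\xi_M$ be independent
Bernoulli variables with mean $p\in(0,1/2]$, and put
$S_p:=\{i\mid\xi_i=1\}$. We write $\gamma_1$ and $\gamma_2$ for Talagrand's
chaining functionals \cite{tal21}.

\begin{thm}[generic chaining; {\cite[Chapter~4]{tal21}}]\label{thm:chain}
Let $(Z_t)_{t\in T}$ be a process on a finite set with two metrics $d_1,d_2$.
Suppose that for all distinct $s,t\in T$ and all $u>0$,
\[
  \P(|Z_s-Z_t|\ge u)\le
  2\exp\Bigl(-\min\Bigl\{\frac{u^2}{d_2(s,t)^2},\frac u{d_1(s,t)}\Bigr\}\Bigr).
\]
Then $\E\max_{s,t}|Z_s-Z_t|\le L\bigl(\gamma_1(T,d_1)+\gamma_2(T,d_2)\bigr)$.
\end{thm}

\begin{thm}[Bednorz--Martynek \cite{bm22}; see also {\cite[Chapter~11]{tal21}}]
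\label{thm:bm}
Let $T\subset\R^M$ be finite and put
$R(T):=\E\max_{t\in T}|\sum_i(\xi_i-p)t_i|$. There are finite sets
$T_1,T_2\subset\R^M$ with $T\subset T_1+T_2$ and
\[
  \sqrt p\,\gamma_2(T_1,\|\cdot\|_2)+\gamma_1(T_1,\|\cdot\|_\infty)
  +\E\max_{t\in T_2}\sum_i\xi_i|t_i|\le L\,R(T).
\]
\end{thm}

\begin{thm}[Park--Pham \cite{pp24}]\label{thm:pp}
There is a universal constant $L_0$ with the following property. Let
$T\subset[0,\infty)^M$ be finite, put $h(S):=\max_{t\in T}\sum_{i\in S}t_i$,
and suppose that $H:=\E h(S_p)>0$. Then there is a family $\mathcal I$ of
subsets of $\{1,\dots,M\}$ with $\sum_{I\in\mathcal I}p^{|I|}\le1/2$, such that
every $S$ with $h(S)\ge L_0H$ contains a member of $\mathcal I$.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:lower}}
\begin{proof}
We use Gaussian priors on $f$, independent of the randomness of the algorithm.
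Given this randomness and the points and values read, the conditional law of
$f$ is the same as if the points had been fixed in advance. The mean square
error, averaged over the prior, is therefore at least the smallest conditional
variance of $\mu f$ that any $n$ fixed points can achieve.

First let $\mu$ be atomless. Partition $\X$ into $K>n$ cells of equal measure.
Let $f=c+\zeta_k$ on the $k$-th cell, where $c\sim N(0,R^2)$ and
$\zeta_k\sim N(0,1)$ are independent. Then $\E\dist(f,\F)^2\le1$. If $s$ cells
have been read, the conditional variance of $c$ is $(s+R^{-2})^{-1}$, and the
unread $\zeta_k$ remain independent of $c$. The conditional variance of $\mu f$
is thus at least
\begin{equation}\label{eq:post}
  v(s):=\frac{(1-s/K)^2}{s+R^{-2}},
\end{equation}
which decreases in $s$. Letting $R,K\to\infty$ gives $\kappa^*\ge1/n$. This
also proves the first claim for $D=1$.

For $D\ge2$, let $\X=[0,1]\cup\{2,\dots,D\}$ and $0<\eta<1$. Let $\mu$ be
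$1-\eta$ times Lebesgue measure on $[0,1]$, plus a mass $\eta/(D-1)$ at each
isolated point. Let $\F$ be spanned by the indicators of $[0,1]$ and of the
isolated points. Use the previous prior on $[0,1]$, and independent $N(0,R^2)$
values at the isolated points. Then $\E\dist(f,\F)^2\le1-\eta$.

If some isolated point is not read, the conditional variance of $\mu f$ is at
least $(\eta R/(D-1))^2$. Otherwise at most $r=n-D+1$ cells are read, and by
\eqref{eq:post} it is at least $(1-\eta)^2v(r)$. Letting $R,K\to\infty$ gives
$\kappa^*\ge(1-\eta)/r$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}
\begin{proof}
Choose a countable set $\mathcal D$ of bounded continuous functions that is
dense in $L^1(\mu)$. By the strong law of large numbers, almost every
realization $(y_i)$ of an i.i.d.\ sequence with law $\mu$ satisfies
$\mu_M\to\mu$ weakly and $\mu_M|\phi-h|\to\mu|\phi-h|$ for all $\phi\in\Phi$
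and $h\in\mathcal D$. Fix such a realization.

Given $\ve>0$, choose compact sets $K_j$ with
$\sup_M\mu_M(\X\setminus K_j)\le\ve4^{-j}$. By Markov's inequality, with
probability at least $1-\ve$ we have $Q^M(\X\setminus K_j)\le2^{-j}$ for all
$j\ge1$. By Prokhorov's theorem these inequalities define a compact set of
measures, so the laws of the $Q^M$ are tight.

The probability measures supported on at most $n$ points form a weakly closed
set. Hence every limit $Q$ has $n$ nodes. For bounded continuous $h$ we have
$\E Qh=\lim\mu_Mh=\mu h$, so $Q$ is unbiased.

Finally, suppose that $Q^M\phi=\mu_M\phi$. For $h\in\mathcal D$, taking limits
along the subsequence gives
\[
  \E|Qh-\mu h|=\lim\E\bigl|(Q^M-\mu_M)(h-\phi)\bigr|\le2\mu|h-\phi| .
\]
By \eqref{eq:contract}, $\E|Q\phi-\mu\phi|\le4\mu|h-\phi|$, and the right-hand
side can be made arbitrarily small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
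\begin{proof}
Take $\mu_M$ from Proposition~\ref{prop:limit}, where $\Phi$ contains a basis
of each $\F_n$.

\emph{Finite construction.}
Put $Q_j^M:=\mu_M$ for $j\ge M$. For $j=M-1,\dots,1$, define $Q^M_j$ from
$Q^M_{j+1}$ as follows, using fresh randomness. If $Q^M_{j+1}$ has at most $j$
atoms, leave it unchanged. Otherwise write it as
$\sum_{i=1}^{j+1}w_i\delta_{x_i}$ with distinct nodes and positive weights. The
subspace
\[
  V:=\Bigl\{v\in\R^{j+1}\Bigm|\sum_iv_ig(x_i)=0\text{ for all }g\in\F_j\Bigr\}
\]
has dimension at least $j+1-D_j\ge1$. Its elements have sum zero because
$1\in\F_j$. Draw $\Delta$ from Proposition~\ref{prop:step} and set
$Q^M_j:=\sum_i(w_i+\Delta_i)\delta_{x_i}$.

The process has finitely many outcomes and is a reverse martingale with mean
$\mu_M$. The measure $Q_n^M$ has at most $n$ atoms. It agrees with $\mu_M$ on
$\F_n$, because $\F_n\subset\F_j$ for $j\ge n$.

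\emph{Variance.}
Let $h$ be bounded and continuous. In a nontrivial step, $\E\Delta=0$ and the
covariance bound of Proposition~\ref{prop:step} give
\begin{align*}
  \E\bigl[\Var_{Q_j^M}(h)\bigm|Q_{j+1}^M\bigr]
  &=\Var_{Q_{j+1}^M}(h)
   -\E\Bigl[\Bigl(\sum_i\Delta_ih(x_i)\Bigr)^2\Bigm|Q^M_{j+1}\Bigr]\\
  &\ge\Bigl(1-\frac1{(j+1-D_j)^2}\Bigr)\Var_{Q_{j+1}^M}(h).
\end{align*}
The last bound also holds in a trivial step. Therefore
$\E\Var_{Q_n^M}(h)\ge(1-\kappa_n)\Var_{\mu_M}(h)$. Since $\E Q_n^M=\mu_M$, we
conclude that
\begin{equation}\label{eq:finite}
  \E(Q_n^Mh-\mu_Mh)^2=\Var_{\mu_M}(h)-\E\Var_{Q_n^M}(h)
  \le\kappa_n\Var_{\mu_M}(h).
\end{equation}

\emph{Passage to the limit.}
By Proposition~\ref{prop:limit}, each coordinate of the sequence
$(Q_n^M)_{n\ge1}$ is tight. Along a subsequence of $M$, the whole sequence thus
converges in law to some $(Q_n)_{n\ge1}$, and (a) holds.

Let $h$ be bounded and continuous, and let $G$ be a bounded continuous function
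of finitely many measures. The identity
\[
  \E\bigl[(Q_nh-Q_{n+1}h)\,G(Q_{n+1},\dots,Q_{n+k})\bigr]=0
\]
holds for the finite construction and passes to the limit. This is the reverse
martingale property. By a monotone class argument it implies
\[
  \E\int\psi(x,Q_{n+1})\,Q_n(dx)=\E\int\psi(x,Q_{n+1})\,Q_{n+1}(dx)
\]
for every bounded Borel $\psi$. Let $\psi(x,\nu)$ be the indicator of
$\nu(\{x\})=0$, which is Borel because $(x,\nu)\mapsto\nu(\{x\})$ is upper
semicontinuous. The right-hand side is then zero, and (b) follows.

Inequality \eqref{eq:finite} also passes to the limit, so
$\E(Q_nh-\mu h)^2\le\kappa_n\Var_\mu(h)$. By \eqref{eq:contract} this extends
to all $h\in L^2(\mu)$. Apply it to $h=f-g$ for those $g\in\F_n$ with
$f-g\in L^2(\mu)$. Exactness gives $Q_nh-\mu h=Q_nf-\mu f$, which proves (c).
\end{proof}

\subsection{Proof of Lemma \ref{lem:round}}
\begin{proof}
For a matrix $C$, let $\diag C$ denote its diagonal part. We first show that,
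for a nonzero subspace $W\subset\R^m$ and $\beta:=m/\dim W$, there is a nonzero
matrix $C\succeq0$ with range in $W$ and
\begin{equation}\label{eq:subiso}
  C\preceq\beta\diag C .
\end{equation}
Let $G$ be positive definite. The form $G-\beta\diag G$ cannot be positive
definite on $W$. Otherwise $(\diag G)^{-1/2}G(\diag G)^{-1/2}$ would have
$\dim W$ eigenvalues greater than $\beta$, although its trace is $m$. Hence
some $C\succeq0$ with trace one and range in $W$ satisfies
\[
  \tr\bigl(G(C-\beta\diag C)\bigr)=\tr\bigl(C(G-\beta\diag G)\bigr)\le0 .
\]
Continuity and the minimax theorem now give \eqref{eq:subiso}.

Put $\alpha:=1-\theta$, and assume first that all $\ell_i$ are positive on
$[0,1]$. Consider the laws on $[0,1]^M\cap(\frac12\one+V)$ that have mean
$\frac12\one$ and satisfy the required inequalities for the given $\Psi$. They
form a compact set, which contains the point mass at $\frac12\one$. Choose one
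that maximizes $\E\|z\|_2^2$.

Suppose that with positive probability the set $\{i\mid0<z_i<1\}$ equals some
$I$ with $|I|>c/\theta$. The space $W$ of vectors in $V$ supported on $I$ has
dimension at least $|I|-c>\alpha|I|$. So \eqref{eq:subiso} holds in $\R^I$ with
$\alpha\beta<1$. Let $\zeta\in W$ be a bounded centered random vector with
covariance $C$, independent of $z$. For some $\eta>0$ there is an event of
positive probability on which $z_i\in[\eta,1-\eta]$ for all $i\in I$. On this
event, replace $z$ by $z+\ve\zeta$.

With $u_i:=\ell_i'/\ell_i(z_i)$, Taylor's formula and \eqref{eq:subiso} give,
uniformly on this event,
\begin{align*}
  \E_\zeta\Psi(z+\ve\zeta)-\Psi(z)
  &=\frac{\alpha\ve^2}2\Psi(z)
    \Bigl(\alpha\,u^\top Cu-\sum_iC_{ii}u_i^2\Bigr)+O(\ve^3)\\
  &\le-\frac{\alpha(1-\alpha\beta)\ve^2}2\Psi(z)\sum_iC_{ii}u_i^2+O(\ve^3).
\end{align*}
If $\ell_i$ is constant whenever $C_{ii}>0$, then $\Psi$ does not change at
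all. Otherwise $\Psi(z)\sum_iC_{ii}u_i^2$ is bounded below by a positive
constant. In both cases the modified law is admissible for small $\ve$. It has
a larger value of $\E\|z\|_2^2$, which is a contradiction.

The maximizer is therefore supported on the closed set of vectors with at most
$c/\theta$ entries in $(0,1)$. If the $\ell_i$ are only nonnegative, apply this
to $\ell_i+\ve$ and take a weak limit as $\ve\to0$. Finally, Carath\'eodory's
theorem gives a finitely supported law on the same set, with the same mean and
the same values of $\E\Psi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:thin}}
\begin{proof}
Each requirement defines a closed subset of the compact set of laws on
$[0,1]^M$. It therefore suffices to obtain \eqref{eq:mgf} for a given finite
set of vectors $\lambda$. Only finitely many functions $\Psi$ then occur in
each application of Lemma~\ref{lem:round} below.

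Put $q^{(J)}:=p\one$. For $j=J,\dots,1$, suppose that
$q^{(j)}\in[0,2^{-j}]^M$ has been drawn, and let $S_j$ be its support. Apply
Lemma~\ref{lem:round} in $\R^{S_j}$ with $\theta_j:=2^{-(j+1)/2}\le1/2$ and the
subspace
\[
  \Bigl\{v\Bigm|(q_i^{(j)}v_i)_i\in V,\ \sum_iv_i=0\Bigr\},
\]
where vectors are extended by zero outside $S_j$. This subspace has codimension
at most $D+1$. With the resulting $z$, set $q_i^{(j-1)}:=2q_i^{(j)}z_i$. At the
end, let $q:=q^{(0)}$. Then $q\in[0,1]^M\cap(p\one+V)$ and $\E q=p\one$.

In round $j$ we have $\sum_iz_i=|S_j|/2$, so at most $|S_j|/2$ entries of $z$
equal one. Thus $|S_{j-1}|\le|S_j|/2+(D+1)/\theta_j$, and
\[
  |S_0|\le N+(D+1)\sum_{j\ge1}2^{1-j}\,2^{(j+1)/2}\le N+7(D+1).
\]

To prove \eqref{eq:mgf}, put $\ell_i(x):=1+x(e^{2\lambda_i}-1)$. By convexity,
$\ell_i(x)\ge e^{2\lambda_ix}$ on $[0,1]$. Use Lemma~\ref{lem:round} for the
affine functions $z_i\mapsto\ell_i(2q_i^{(j)}z_i)$, and then Jensen's
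inequality for the power $1/(2(1-\theta_j))\le1$. This gives
\[
  \E\Bigl[\prod_i\ell_i(q_i^{(j-1)})^{1/2}\Bigm|q^{(j)}\Bigr]
  \le\prod_i\ell_i(q_i^{(j)})^{1/2}.
\]
Hence $\E\exp(\sum_i\lambda_iq_i)\le\prod_i\ell_i(p)^{1/2}$, and
\eqref{eq:mgf} follows from $1+x\le e^x$.

To prove \eqref{eq:spread}, note that in round $j$, for $I\subset S_j$,
\[
  \E\Bigl[\prod_{i\in I}2z_i\Bigm|q^{(j)}\Bigr]
  \le2^{|I|}\,\E\Bigl[\prod_{i\in I}z_i^{1-\theta_j}\Bigm|q^{(j)}\Bigr]
  \le2^{\theta_j|I|}.
\]
If $I\not\subset S_j$, then $\prod_{i\in I}q_i^{(j-1)}=0$. Multiplying over the
rounds and using $\sum_j\theta_j<2$ gives \eqref{eq:spread}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}
\begin{proof}
Write $Z_t:=\sum_i(q_i-p)t_i$. Adding $0$ to $T$ changes neither side, so
assume that $0\in T$. Take $T_1$ and $T_2$ from Theorem~\ref{thm:bm}.
Decomposing both $t$ and $0$ gives
\begin{equation}\label{eq:split}
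  \max_{t\in T}|Z_t|\le\max_{s,t\in T_1}|Z_s-Z_t|+2\max_{t\in T_2}|Z_t| .
\end{equation}

\emph{The set $T_1$.}
Since $e^x-1-x\le x^2$ for $|x|\le1$, inequality \eqref{eq:mgf} gives
$\E e^{Z_\lambda}\le\exp(2p\|\lambda\|_2^2)$ whenever
$\|\lambda\|_\infty\le1/2$. By Chernoff's bound,
\[
  \P(|Z_t|\ge u)\le2\exp\Bigl(-\min\Bigl\{\frac{u^2}{8p\|t\|_2^2},
  \frac u{4\|t\|_\infty}\Bigr\}\Bigr)\qquad(t\ne0).
\]
By Theorems~\ref{thm:chain} and~\ref{thm:bm}, the first term on the right of
\eqref{eq:split} has expectation at most $L\,R(T)$.

\emph{The set $T_2$.}
Put $h(S):=\max_{t\in T_2}\sum_{i\in S}|t_i|$ and $H:=\E h(S_p)\le L\,R(T)$. We
may assume that $H>0$. Given $q$, form a random set $S$ by including each $i$
independently with probability $q_i/4$. By \eqref{eq:spread},
\begin{equation}\label{eq:Sspread}
  \P(I\subset S)\le p^{|I|}\qquad\text{for all }I .
\end{equation}
Jensen's inequality gives
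\[
  \E\max_{t\in T_2}|Z_t|
  \le\E\max_{t\in T_2}\sum_iq_i|t_i|+\max_{t\in T_2}\sum_ip|t_i|
  \le4\,\E h(S)+H .
\]
It remains to show that $\E h(S)\le LH$.

Let $B:=\{i\mid h(\{i\})>2H\}$. By Markov's inequality,
$\P(S_p\cap B=\emptyset)\ge1/2$. Hence $\P(S_p\cap B=\{i\})\ge p/2$ for
$i\in B$, and so $H\ge\frac p2\sum_{i\in B}h(\{i\})$. Together with
\eqref{eq:Sspread}, this gives $\E h(S\cap B)\le2H$.

Now suppose that $h(S\setminus B)\ge k(L_0+2)H$ for an integer $k\ge1$, and
take $t\in T_2$ attaining $h(S\setminus B)$. Outside $B$ we have $|t_i|\le2H$.
We can therefore greedily extract $k$ disjoint subsets of $S\setminus B$, on
each of which the sum of the $|t_i|$ lies in $[L_0H,(L_0+2)H]$. By
Theorem~\ref{thm:pp}, $S$ then contains $k$ pairwise disjoint members of
$\mathcal I$. By \eqref{eq:Sspread} and a union bound, this has probability at
most $(\sum_{I\in\mathcal I}p^{|I|})^k\le2^{-k}$. Summing over $k\ge0$ gives
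$\E h(S\setminus B)\le2(L_0+2)H$. Since
$h(S)\le h(S\cap B)+h(S\setminus B)$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}
\begin{proof}
Take $(y_i)$ from Proposition~\ref{prop:limit}, with $\Phi$ a basis of $\F$.
Put $N=2r$, $M=2^JN$ and $p=2^{-J}$. Apply Proposition~\ref{prop:thin} with
\[
  V:=\Bigl\{v\in\R^M\Bigm|\sum_iv_ig(y_i)=0\text{ for all }g\in\F\Bigr\},
\]
and set $Q^M:=N^{-1}\sum_iq_i\delta_{y_i}$. This measure agrees with $\mu_M$ on
$\F$, so in particular it has mass one. It has mean $\mu_M$ and at most
$2r+7(D+1)$ atoms. Let $Q$ be a limit in law along a subsequence
$J\to\infty$. By Proposition~\ref{prop:limit}, $Q$ has the required number of
nodes, is unbiased, and is exact on $\F$.

(a) Let $f$ be bounded and continuous. Use \eqref{eq:mgf} with
$\lambda_i=f(y_i)/N$ and pass to the limit. This gives
\[
  \E e^{Qf}\le\exp\bigl(r\,\mu(e^{f/r}-1)\bigr).
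\]
Apply this to $f-c$ with $c:=r\log\mu(e^{f/r})$. The right-hand side becomes
$1$, and hence
\[
  \E e^{Qf}\le e^c=\bigl(\mu(e^{f/r})\bigr)^r=\E e^{\hat\mu_rf}.
\]
By \eqref{eq:contract} and uniformly bounded approximation in $L^1(\mu)$, this
extends to bounded Borel $f$. Truncation and Fatou's lemma give it for all
integrable $f$.

(b) First let $\G$ be a finite set of bounded continuous functions. Subtracting
constants, we may assume that $\mu f=0$ for $f\in\G$.
Proposition~\ref{prop:compare} gives
\[
  \E\max_{f\in\G}|Q^Mf-\mu_Mf|
  \le\frac L{2r}\,\E\max_{f\in\G}\Bigl|\sum_{i\le M}(\xi_i-p)f(y_i)\Bigr| .
\]
Write $\mathbf f=(f)_{f\in\G}$. We have
$p\sum_{i\le M}\mathbf f(y_i)=2r\mu_M\mathbf f\to0$. The characteristic
function of $\sum_i\xi_i\mathbf f(y_i)$ is
\[
  \prod_{i\le M}\Bigl(1+p\bigl(e^{\mathrm iu^\top\mathbf f(y_i)}-1\bigr)\Bigr)
  \longrightarrow\exp\Bigl(2r\,\mu\bigl(e^{\mathrm iu^\top\mathbf f}-1\bigr)\Bigr).
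\]
The limit is the characteristic function of $\sum_{i\le K}\mathbf f(X_i)$,
where the $X_i$ are i.i.d.\ with law $\mu$ and $K$ is an independent Poisson
variable with mean $2r$. Second moments are bounded uniformly in $M$, so the
expectations converge. With $s_k:=\E\max_{f\in\G}|\sum_{i\le k}f(X_i)|$, we
obtain
\[
  \E\max_{f\in\G}|Qf|\le\frac L{2r}\,\E s_K .
\]
The sequence $s_k$ is subadditive, and it is nondecreasing by Jensen's
inequality. Hence $s_k\le(k/r+1)s_r$ and $\E s_K\le3s_r$. Since
$s_r/r=\E\max_{f\in\G}|\hat\mu_rf|$, this proves (b) for such $\G$.

For a finite class, both sides of (b) are continuous under $L^1(\mu)$
perturbations of its members, by \eqref{eq:contract}. So (b) holds for all
finite classes of integrable functions. Monotone convergence extends it to
countable classes.
\end{proof}

\end{document}
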